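\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[top=1.3in,bottom=1.3in,left=0.9in,right=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}

\title[Non-uniqueness of fillings of ADC manifolds]{Asymptotic Dynamical Convexity Does Not Determine the Cohomology of Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

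\begin{document}

\begin{abstract}
Lazarev asked whether all Liouville fillings of an asymptotically dynamically convex (ADC) contact manifold have the same cohomology. Zhou proved this for topologically simple fillings when one of them has vanishing symplectic homology. We show that the answer is negative in every odd dimension $\ge5$. For $n\ge4$, a single simply connected ADC manifold of dimension $2n-1$ has Weinstein fillings realizing every abelian group with a given number of generators as $H_{n-1}$. For large $n$, there are ADC structures on the sphere $S^{2n-1}$ whose topologically simple fillings have different Betti numbers. There are also counterexamples in which every closed Reeb orbit has index at least $n-c_0$, with $c_0$ independent of $n$. Finally, every Weinstein fillable contact manifold of dimension $\ge5$ with $c_1=0$ is Weinstein cobordant to an ADC manifold. Hence an ADC manifold need not determine even the Euler characteristic of its Weinstein fillings.
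\end{abstract}

\maketitle

\section{Introduction}
By the Eliashberg--Floer--McDuff theorem \cite{McD}, the standard contact sphere determines the diffeomorphism type of its Liouville fillings. Much of the later work on fillings in high dimensions asks how far this rigidity extends. Oancea--Viterbo \cite{OV} and Barth--Geiges--Zehmisch \cite{BGZ} treated subcritically fillable manifolds. Lazarev \cite{La1} isolated a positivity condition on the indices of Reeb orbits, asymptotic dynamical convexity (ADC, Definition \ref{ADC}). It holds for boundaries of flexible Weinstein domains with $c_1=0$ and for unit cotangent bundles of oriented manifolds of dimension $\ge4$. It implies that positive symplectic homology is the same for all topologically simple fillings (Definition \ref{simple}). Lazarev asked whether flexibly fillable manifolds determine the cohomology of their fillings, and posed the following general version.

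\begin{problem}[{\cite[\S8, Problem 1]{La1}, \cite[Problem 1.2]{Zh1}}]\label{prob}
Do any two Liouville fillings of an ADC contact manifold have isomorphic cohomology?
\end{problem}

Zhou \cite{Zh1} gave a positive answer for topologically simple fillings, provided that one of them has vanishing symplectic homology. This was refined in \cite{Zh2,Zh3}. Uniqueness of homology has recently been proved for fillings of the boundaries of many hypersurface complements in $\C P^n$, most of which are not flexible \cite{Zh5}. In this paper we answer Problem \ref{prob} negatively, even for Weinstein fillings of simply connected manifolds. The first theorem is proved in \S\ref{s3}.

\begin{theorem}\label{main}
Let $n\ge4$ and $d\ge1$. There is an $(n-2)$-connected ADC contact manifold $Y$ of dimension $2n-1$ with the following property. Every abelian group generated by $d$ elements is isomorphic to $H_{n-1}(W;\Z)$ for some $(n-2)$-connected Weinstein filling $W$ of $Y$.
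\end{theorem}

In particular, $Y$ has infinitely many topologically simple fillings with pairwise non-isomorphic integral cohomology, and their Betti numbers are not all equal. So the vanishing hypothesis in \cite[Corollary 3.1]{Zh1} cannot be dropped.

The fillings in Theorem \ref{main} differ in which homology classes of $Y$ they kill, and the construction involves Reeb orbits of small index. One might hope to recover uniqueness by assuming that $Y$ is a sphere, or that all indices are large. In \S\ref{s4} we show that neither assumption suffices. For comparison, dynamical convexity is the condition $\mu\ge n+1$.

\begin{theorem}\label{sphere}
There is a constant $c_0$ such that the following hold for all $n\ge c_0$.
\begin{enumerate}
\item There is a graded contact manifold of dimension $2n-1$ which has two topologically simple Liouville fillings with different Betti numbers $b_{n+1}$, and a contact form all of whose closed Reeb orbits have index $\mu\ge n-c_0$.
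\item For every $d$, there is an ADC contact structure on the standard smooth sphere $S^{2n-1}$ which has $d$ topologically simple Liouville fillings with pairwise different $b_{n+1}$.
\end{enumerate}
\end{theorem}

In each of these families the Euler characteristic is constant. If we allow a large fundamental group, it can vary as well. This follows from a general statement, proved in \S\ref{s5}.

\begin{theorem}\label{cofinal}
Let $(Y,\xi)$ be a Weinstein fillable contact manifold of dimension $2n-1\ge5$ with $c_1(\xi)=0$. Then there is a Weinstein cobordism from $Y$ to an ADC contact manifold.
\end{theorem}

\begin{corollary}\label{euler}
For every $n\ge3$ and every $d$, there is an ADC contact manifold of dimension $2n-1$ which has $d$ topologically simple Weinstein fillings with pairwise different Euler characteristics.
\end{corollary}

Contact manifolds of high dimension with many Weinstein fillings were constructed by Oba \cite{Oba}, Lazarev \cite{La2} and Zhou \cite{Zh4}. The closest of these to Theorem \ref{main} is \cite{Zh4}, where fillings of $\partial(\Sigma\times V)$ are obtained by varying the monodromy of a $V$-bundle over a surface $\Sigma$. Those contact manifolds have infinite fundamental group. The regluing map in Theorems \ref{main} and \ref{sphere} is a version of Luttinger surgery \cite{Lut,EP}, which was studied for Lagrangian $S^1\times S^{n-1}$ by Borrelli \cite{Bor} and Nemirovski \cite{Nem}. In dimension $3$, Ozbagci \cite{Oz} combined Luttinger twists with Legendrian surgery to obtain infinitely many Stein fillings. Our contribution is to change the filling while keeping control of the Reeb dynamics on the boundary.

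\section{Preliminaries on Fillings and Reeb Orbits}

\subsection{Symplectic fillings}
Contact manifolds are closed and co-oriented, and contactomorphisms preserve co-orientations. We write $Z$ for the Liouville field of a Liouville form $\lambda$, and $\widehat W$ for the completion of $W$. Hamiltonian vector fields are defined by $i_{X_H}\D\lambda=-\D H$. Thus $\lambda(X_H)=\D H(Z)$, and $X_H=i\nabla H$ on $\C$.

We follow \cite{CE} for Weinstein and flexible cobordisms, and call a Liouville domain Weinstein if it is Liouville homotopic to a Weinstein domain. Let $E$ be a Liouville cobordism and let $\phi$ be a contactomorphism between $\partial_-E$ and $\partial W$. After rescaling and inserting a piece of the symplectization, $W\cup_\phi E$ is a Liouville filling of $\partial_+E$. It is Weinstein if $W$ and $E$ are.

\begin{definition}[\cite{Zh1}]\label{simple}
A Liouville filling $W$ of $Y$ is topologically simple if $c_1(W)=0$ and $\pi_1(Y)\to\pi_1(W)$ is injective.
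\end{definition}

\begin{proposition}[{\cite[Propositions 2.3 and 2.4]{Zh1}}]\label{top}
Weinstein fillings of a contact manifold of dimension $\ge5$ with $c_1=0$ are topologically simple. Boundary connected sums of topologically simple domains are topologically simple.
\end{proposition}

\subsection{Indices of Reeb orbits}
Let $\mu$ be the lower semicontinuous extension of the Conley--Zehnder index to all symplectic paths starting at the identity \cite[Chapters 5 and 6]{Long}. We use the following standard properties.
\begin{itemize}
\item It is additive under direct sums.
\item It does not decrease when the generating quadratic Hamiltonian increases.
\item The rotation $t\mapsto e^{2\pi i\theta t}$, $0\le t\le1$, has index $2\lceil\theta\rceil-1$. A path of shears of $\R^2$ along a fixed line has index $\ge-1$.
\end{itemize}
A \emph{grading} of $(Y,\xi)$ is a trivialization of $\det_\C\xi$. It defines $\mu(\gamma)$ for every closed Reeb orbit $\gamma$, simple or not. For contractible $\gamma$ the value does not depend on the grading.

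\begin{definition}[{\cite[Definition 3.6]{La1}, \cite[\S3]{Zhao}}]\label{ADC}
A contact manifold $(Y^{2n-1},\xi)$ with $c_1(\xi)=0$ is ADC if there are non-degenerate contact forms $\alpha_1\ge\alpha_2\ge\cdots$ and numbers $D_1<D_2<\cdots$ tending to infinity, such that each contractible Reeb orbit of $\alpha_i$ of period $<D_i$ satisfies $\mu+n-3>0$. A graded contact manifold is strongly ADC if the same holds without the word ``contractible''.
\end{definition}

\begin{proposition}[{\cite[Theorems 3.15, 3.17 and 3.18]{La1}, \cite[\S3]{Zhao}}]\label{surgery}
Let $n\ge3$.
\begin{enumerate}
\item The ADC property is preserved by connected sums, by subcritical surgeries of index $\ne2$, and by surgeries along loose Legendrian spheres.
\item The strong ADC property is preserved by a surgery of index $2$ if the grading extends over the handle.
\end{enumerate}
\end{proposition}

We will check these conditions with the following criterion, which allows degenerate forms.

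\begin{proposition}\label{criterion}
Let $(Y^{2n-1},\ker\alpha)$ be a graded contact manifold and let $c\ge1$. Suppose that for every $D$ there is a contact form $\beta$ with $c^{-1}\alpha\le\beta\le c\alpha$, all of whose closed (resp.\ contractible) Reeb orbits of period $\le D$ satisfy $\mu+n-3>0$. Then $Y$ is strongly ADC (resp.\ ADC).
\end{proposition}
\begin{proof}
For fixed $D$, the condition on the orbits of $\beta$ is $C^\infty$-open. Indeed, consider orbits of period $\le D$ and index $\le3-n$ for a sequence of forms converging to $\beta$. A subsequence converges to an orbit of $\beta$ of period $\le D$. The limit has index $\le3-n$ by lower semicontinuity, and it is contractible if the approximating orbits are.

So for each $i$ there is a non-degenerate form $\beta_i$ with $(2c)^{-1}\alpha\le\beta_i\le2c\alpha$ which satisfies the condition for $D=i(2c)^{2i}$. Take $\alpha_i=(2c)^{-2i}\beta_i$ and $D_i=i$.
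\end{proof}

\subsection{Luttinger twists}\label{twists}
Let $(V,\lambda_V)$ be a Liouville domain of dimension $2m$ with connected boundary and $H^1(V;\R)=0$. Let $r$ be the radial coordinate on $\widehat V$, with $\partial V=\{r=1\}$. Choose a proper function $h:\widehat V\to[0,\infty)$ which vanishes on $V$, and which for $r>1$ is a function of $r$ with $h'>0$. Put
\[
N(V)=\{p^2+h\le1\}\subset\big(T^*S^1\times\widehat V,\ p\,\D\theta+\lambda_V\big).
\]
This is a Liouville domain homotopy equivalent to $S^1\times V$, and it is Weinstein if $V$ is. Its boundary is $S^1\times DV$, where $DV=\{p^2+h=1\}\subset\R\times\widehat V$ is the double of $V$. The double contains the two copies $V_\pm=\{p=\pm1\}$ of $V$. Each class $x\in H_m(V,\partial V)$ has a double $\widetilde x\in H_m(DV)$, which vanishes in $H_m(N(V))$.

\begin{proposition}\label{twist}
Let $L\subset\Int V$ be a Lagrangian sphere, with copy $L_+\subset V_+$. Let $\tau$ be the diffeomorphism of $DV$ given by the Dehn twist along $L_+$ on $V_+$ and by the identity elsewhere. Then $\mathrm{id}\times\tau$ is smoothly isotopic to a contactomorphism $\phi_L$ of $\partial N(V)$, and
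\begin{equation}\label{PL}
\tau_*\widetilde x=\widetilde x\pm(x\cdot L)[L_+].
\end{equation}
\end{proposition}
\begin{proof}
On $S^1\times V_+$ the contact form is $\D\theta+\lambda_V$. By our assumptions on $V$, we have $\tau^*\lambda_V-\lambda_V=\D u$ for a function $u$ vanishing near $\partial V$. The map $(\theta,y)\mapsto(\theta-u(y),\tau(y))$ preserves the contact form, and extends by the identity to the required $\phi_L$. Scaling $u$ to zero gives the isotopy. Equation \eqref{PL} is the Picard--Lefschetz formula.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}
We will glue one fixed cobordism to $N(V)$ by different Luttinger twists. Let $m=n-1\ge3$, and let $V$ be the Milnor fibre of the Brieskorn polynomial
\[
\sum_{j=0}^mz_j^{a_j}=z_0^2+\dots+z_{m-2}^2+z_{m-1}^4+z_m^4 .
\]
It is a Weinstein domain with stably trivial tangent bundle, homotopy equivalent to a wedge of nine $m$-spheres. Its boundary is simply connected, and we give it the standard contact form of a Brieskorn manifold \cite{KvK}.

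\begin{proposition}\label{spheres}
There are a class $x\in H_m(V,\partial V;\Z)$, a surjection $\ell:H_m(V;\Z)\to\Z$, and Lagrangian spheres $L_j\subset\Int V$ for $j\ge0$, such that $x\cdot L_j=\pm1$ and $\ell[L_j]=\pm j$.
\end{proposition}
\begin{proof}
The singularity is a stabilization of the parabolic singularity $T_{2,4,4}$. By Gabrielov \cite{Gab} (see also \cite{Eb}), it has a basis of vanishing cycles whose Dynkin diagram contains both a simple edge and a double edge. Vanishing cycles are Lagrangian spheres \cite{Kea}, and so are their images under Dehn twists.

If $m$ is odd, take basis spheres $S_1,S_2$ with $S_1\cdot S_2=\pm1$, and put $\delta=S_2$. Applying powers of the Dehn twist along $S_2$ to $S_1$ gives spheres in all the classes $S_1+j\delta$.

If $m$ is even, take basis spheres oriented so that $S_1\cdot S_2=S_1\cdot S_1=S_2\cdot S_2=\pm2$, and put $\delta=S_2-S_1$. The two Dehn twists act by reflections $s_1,s_2$ fixing $\delta$, and
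\[
s_2s_1(S_1+j\delta)=S_1+(j+2)\delta.
\]
Starting from $S_1$ and $S_2$, we again get spheres in all the classes $S_1+j\delta$.

In both cases $S_1,\delta$ are part of a basis of $H_m(V;\Z)$. Let $x$ and $\ell$ be the corresponding elements of the dual basis, using $H_m(V,\partial V;\Z)\cong\operatorname{Hom}(H_m(V;\Z),\Z)$.
\end{proof}

We grade $\partial N(V)$ using the translation invariant framing of $T^*S^1$ and a trivialization of $\det_\C TV$. The next argument is similar to the study of products in \cite{Zh2}.

\begin{proposition}\label{product}
The contact manifold $\partial N(V)$ is strongly ADC.
\end{proposition}
\begin{proof}
Up to a constant change of time, the Reeb flow on $\partial V$ is $z_j\mapsto e^{it/a_j}z_j$. A closed orbit $\gamma$ has period $2\pi T$ for a positive integer $T$. The tangent space of $\C^{m+1}$ splits along $\gamma$ into three invariant pieces: the contact distribution, a complex line on which the flow is trivial, and the normal line of the hypersurface, on which the flow is $e^{it}$. Since $a_0=a_1=2$, we get
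\begin{equation}\label{brieskorn}
\mu(\gamma)=\sum_{j=0}^m\big(2\lceil T/a_j\rceil-1\big)+1-(2T-1)\ \ge\ m-1 .
\end{equation}

Choose a Morse function $f$ on $\widehat V$ whose critical points have index $\le m$, and which equals $r$ near $\partial V$ and outside $V$. Put $H_\epsilon=p^2+h+\epsilon f$. For small $\epsilon>0$, the Liouville flow identifies $\{H_\epsilon=1\}$ with $\partial N(V)$. The resulting contact forms converge as $\epsilon\to0$. The Reeb field is $X_{H_\epsilon}/\D H_\epsilon(Z)$. So a Reeb orbit of period $\le D$ is an orbit of $X_{H_\epsilon}$ of period at most some $D'$ independent of $\epsilon$. There are two kinds of such orbits.

Suppose the orbit projects into $V$. Its projection is then a closed orbit of $X_f$ of period $\le\epsilon D'$. For small $\epsilon$, it is a constant orbit at a critical point $y$ of $f$ \cite{Yorke}. The linearized Reeb flow is the flow of the Hessian of $f$ on $T_yV$ for a short time. Hence $\mu=m-\operatorname{ind}(y)\ge0$.

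Otherwise $p$ and $r>1$ are constant along the orbit, and $X_{H_\epsilon}=2p\,\partial_\theta+(h'+\epsilon)R$, where $R$ is the Reeb field of $\partial V$. So the orbit projects to a closed Reeb orbit $\gamma$ of $\partial V$. The linearized Reeb flow is the direct sum of that of $\gamma$ and a rank two piece coming from the span of $\partial_p,\partial_\theta,\partial_r,R$. In this frame the latter is a path of shears. By \eqref{brieskorn}, $\mu\ge m-2\ge0$.

In both cases $\mu+n-3>0$, because $n\ge4$. Now apply Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first treat $d=1$. The manifold $DV=\partial(V\times[0,1])$ is $(m-1)$-connected. So $\pi_1(\partial N(V))\cong\Z$, generated by an isotropic circle $S^1\times\{\mathrm{pt}\}$ in $\{p=0\}$. Attach a Weinstein $2$-handle along this circle. The possible framings form a torsor over $\pi_1(U(n-2))\cong\Z$, and we choose the one for which the grading extends.

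Let $x,\ell,L_j$ be as in Proposition \ref{spheres}. Let $e_1,\dots,e_8$ be a basis of $\ker\ell$, regarded as classes in $H_m(V_-;\Z)$. By the Hurewicz theorem, the classes
\[
e_1,\dots,e_8,\ \widetilde x\ \in H_m(DV;\Z)
\]
are represented by maps $S^m\to DV\subset\partial N(V)$. The pullback of the contact distribution by such a map is stably trivial of rank $m$, hence trivial. The same is true of $TS^m\otimes\C$. By Gromov's $h$-principle, the nine maps are homotopic to Legendrian immersions. Generically these are disjoint embeddings which avoid the isotropic circle. After stabilization they form a loose link in the same homotopy classes \cite[Chapter 7]{CE}. Attach Weinstein $n$-handles along this link.

Let $E$ be the resulting Weinstein cobordism, with one $2$-handle and nine $n$-handles, and let $Y=\partial_+E$. By Propositions \ref{product} and \ref{surgery}, $Y$ is ADC. For each $j\ge0$ we have a Weinstein filling
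\[
W_j=N(V)\cup_{\phi_{L_j}}E
\]
of $Y$, in which the handles are attached along the images of our spheres under $\phi_{L_j}$.

The union of $N(V)$ and the $2$-handle is homotopy equivalent to $(S^1\times V)/(S^1\times\{\mathrm{pt}\})$. This space is $(m-1)$-connected, and its $m$-th homology is $H_m(V;\Z)$. The twist fixes the classes $e_i$. By \eqref{PL}, the image of $\widetilde x$ becomes $\pm[L_j]$ in $H_m(V;\Z)$. Therefore $W_j$ is $(n-2)$-connected and
\[
H_{n-1}(W_j;\Z)\cong H_m(V;\Z)/\langle\ker\ell,[L_j]\rangle\cong\Z/j\Z .
\]
The pair $(W_j,Y)$ is $(n-1)$-connected, so $Y$ is $(n-2)$-connected too. This proves the case $d=1$.

For general $d$, take the connected sum of $d$ copies of $Y$, which is ADC by Proposition \ref{surgery}. Its filling $W_{j_1}\natural\cdots\natural W_{j_d}$ has $H_{n-1}\cong\Z/j_1\Z\oplus\cdots\oplus\Z/j_d\Z$. Every abelian group generated by $d$ elements has this form.
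\end{proof}

\section{Proof of Theorem \ref{sphere}}\label{s4}
We start from a four-dimensional Liouville domain which is not Weinstein. We suspend it along an open book on its boundary, in analogy with the suspension of a Lefschetz fibration \cite{Se2}. Each suspension raises the index of every Reeb orbit. A Luttinger surgery then destroys a homology class of degree $n+1$.

\subsection{The four-dimensional domain}
We use the example of Geiges \cite{Gei} and Mitsumatsu \cite{Mit}. Fix a matrix in $SL_2(\Z)$ with eigenvalues $e^{\pm\nu}$, $\nu>0$. Let $q_1,q_2$ be local linear coordinates on $T^2$ along its eigenlines. Its cotangent lift is
\[
(q_1,q_2,p_1,p_2)\mapsto(e^{\nu}q_1,e^{-\nu}q_2,e^{-\nu}p_1,e^{\nu}p_2).
\]
Let $\widehat U$ be the quotient of $\{p_2>0\}\subset T^*T^2$ by this map, with the Liouville form $p\,\D q$. The functions $s=p_1p_2\in\R$ and $t=\nu^{-1}\log p_2\in\R/\Z$ are defined on $\widehat U$, and $\D s(Z)=2s$. Thus $\widehat U$ is the completion of $U=\{|s|\le1\}$. The closed oriented $3$-manifold $M=\{s=0\}$ is its skeleton, and $\widehat U\setminus M$ is the symplectization of $\partial U$.

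The symplectic bundle $T\widehat U$ is trivial, since $p_2^{-1}\partial_{p_1}$ and $p_2\partial_{p_2}$ frame a Lagrangian subbundle. The Liouville form vanishes on the cylinder $\cA=\{q=0\}$, which has coordinates $(s,t)$ and is transverse to $M$.

For a complex valued function $f$ on a symplectic manifold, put $P(f)=\D(\im f)(X_{\re f})$. Where $P(f)>0$, the level sets of $f$ are symplectic submanifolds of codimension two, and $\D f$ trivializes their oriented normal bundles. For $\beta\in\C$ we have
\begin{equation}\label{bracket}
\D f\big((\re\beta)X_{\re f}+(\im\beta)X_{\im f}\big)=i\beta P(f).
\end{equation}
We call $f$ homogeneous if $\D f(Z)=f$. The next statement is a form of Giroux's description of open books by functions on the symplectization \cite{Gi2}.

\begin{proposition}\label{openbook}
There are homogeneous functions $f:\widehat U\setminus M\to\C$ and $K:\widehat U\setminus M\to(0,\infty)$, and a number $0<\kappa<1$, such that
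\[
P(f)>0,\qquad|\D f(X_K)-2if|\le2\kappa|f|,
\]
and $f$ is real and positive on $\cA\setminus M$.
\end{proposition}
\begin{proof}
By Giroux's theorem \cite{Gi1} (see \cite[\S4]{Etn}), $\partial U$ has a supporting open book which contains the Legendrian link $\cA\cap\partial U$ in a page. So we have a binding $B$, an angle function $\theta$ vanishing on this link, and a contact form $\alpha$ which is positive on $B$ and whose Reeb field $R$ satisfies $\D\theta(R)>0$. By continuity, $R$ is tangent to $B$. Write the Liouville form as $r\alpha$, so that $X_r=R$. Let $\rho e^{i\theta}$ be the disc coordinate near $B$.

For a positive function $F$ we have $P(Fe^{i\theta})=F\,\D\theta(X_F)$. Since $\alpha$ is positive on $B$, we have $P(r\rho e^{i\theta})>0$ along $B$, and hence on some neighbourhood $\{\rho\le\rho_0\}$. Choose a concave non-decreasing function $\varphi$ with $\varphi(\rho)=\rho$ near $0$, and constant for $\rho\ge\rho_0$. Extend $\varphi(\rho)$ by this constant to $\partial U$, and put $f=r\varphi(\rho)e^{i\theta}$. Away from $B$,
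\[
X_{r\varphi(\rho)}=\varphi'X_{r\rho}+(\varphi-\rho\varphi')R .
\]
The two coefficients are non-negative and never both zero. Hence $P(f)>0$ everywhere.

Let $K_0=(r^2+|f|^2)^{1/2}$. By \eqref{bracket}, away from $B$ we have
\[
\zeta:=\frac{\D f(X_{K_0})}{f}=\frac{r}{K_0}\,\frac{\D f(R)}{f}+i\,\frac{P(f)}{K_0}.
\]
This function is invariant under the Liouville flow. It is bounded because $R$ is tangent to $B$. Its imaginary part is at least $\min P(f)/K_0>0$. So for small $\eta>0$ we have $\sup|\eta\zeta-2i|<2$, and we take $K=\eta K_0$.
\end{proof}

Let $\chi$ be a non-decreasing function which equals $0$ near $0$ and equals $1$ on $[1,\infty)$. Multiply both $f$ and $K$ by $\chi(K)$, extend them by zero over $M$, and keep their names. They are unchanged on $\{K\ge1\}$. So there are constants $b,C>0$ such that, on all of $\widehat U$,
\begin{equation}\label{estimates}
\begin{gathered}
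P(f)\ge bK-C,\qquad|\D f(X_K)-2if|\le2\kappa|f|+C,\\
|\D f(Z)-f|\le C,\qquad|\D K(Z)-K|\le C .
\end{gathered}
\end{equation}

\subsection{Suspension}
Give $\C$ its radial Liouville form, and let $g(w)=w^4/(1+|w|^2)$. A direct computation gives
\[
P(g)=8|g|\big(1-(1+|w|^2)^{-2}\big)\ge\max(0,\,8|g|-8),\qquad \D g(X_{|w|^2/4})=2ig,
\]
and shows that $\D g(Z)-g$ is bounded. On $\widehat U\times\C\times\C^k$, with the product Liouville form $\lambda$, define
\[
G=f(u)+g(w)+\sum_{j=1}^kz_j^2,\qquad H=K(u)+\tfrac14|w|^2+\tfrac12|z|^2 .
\]
For $k\ge2$ put
\[
W_k=\{G=a,\ H\le H_0\},\qquad Y_k=\partial W_k,\qquad n=k+2 .
\]

\begin{proposition}\label{suspension}
Fix $a$ sufficiently large and then $H_0$ sufficiently large, both independently of $k$. Then $W_k$ is a Liouville domain of dimension $2n$ with stably trivial tangent bundle. Moreover, there is a constant $c_0\ge6$ such that for $n\ge c_0$ the following hold.
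\begin{enumerate}
\item Every closed Reeb orbit on $Y_k$ has index $\mu\ge n-c_0$.
\item $Y_k$ is connected and $W_k$ is topologically simple.
\end{enumerate}
\end{proposition}
\begin{proof}
The letter $C$ denotes constants independent of $k$. Put $v=|g|+|z|^2$. On $\{G=a\}$ we have $|f-a|\le v$, and
\begin{equation}\label{PG}
P(G)=P(f)+P(g)+4|z|^2\ \ge\ 4v+bK-C .
\end{equation}
Where $K\ge1$, we have $P(G)\ge P(f)>0$. Where $K\le1$, the function $f$ is bounded, so $v\ge a-C$, and \eqref{PG} gives $P(G)>0$ for large $a$. Fix such an $a$. Then $\{G=a\}$ is a symplectic submanifold with trivial normal bundle. So its tangent bundle is stably trivialized, and we use the resulting grading.

By \eqref{bracket}, the Hamiltonian vector field of the restriction of $H$ to $\{G=a\}$ is
\[
X=X_H-(\re\beta)X_{\re G}-(\im\beta)X_{\im G},\qquad\beta=\frac{\D G(X_H)}{iP(G)} .
\]
Here $\D G(X_H)=2ia+\D f(X_K)-2if$, so $|\D G(X_H)|\le2\kappa v+C$ by \eqref{estimates}. Put $\kappa'=(1+\kappa)/2<1$. Since $v+K\ge H-C$, for large $H$ we obtain
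\begin{equation}\label{beta}
2|\beta|\le\frac{4\kappa v+C}{4v+bK-C}\le\kappa' .
\end{equation}
The functions $\D G(Z)-G$ and $\D H(Z)-H$ are bounded. Hence, for large $H$,
\[
\lambda(X)=\D H(Z)-\re\big(\bar\beta\,\D G(Z)\big)\ge H-C>0 .
\]
As $H$ is proper, $W_k$ is a Liouville domain for large $H_0$. On $Y_k$, the vector field $X$ is a positive multiple of the Reeb field.

(1) Let $\gamma$ be a closed orbit of $X$ on $Y_k$ of period $T>0$. The group $SO(k)$ acts on $z$, preserving $\lambda$, $G$, $H$ and the grading. The $z$-components of the flow satisfy
\[
\dot z_j=i(z_j-2\beta\bar z_j).
\]
After rotating the real and imaginary parts of $z(0)$ into $\R^2$, we may therefore assume that $\gamma$ lies in $Y_2=Y_k\cap\{z_3=\dots=z_k=0\}$. Along $Y_2$, the contact distribution of $Y_k$ is $\xi_2\oplus\C^{k-2}$, compatibly with the gradings, where $\xi_2$ is the contact distribution of $Y_2$. The linearized flow preserves each summand, because the reflections $z_j\mapsto-z_j$ commute with the flow.

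On each of the $k-2$ normal lines, the linearized flow is generated by the Hamiltonian
\[
\tfrac12|\zeta|^2-\re(\bar\beta\zeta^2)\ \ge\ \tfrac12(1-\kappa')|\zeta|^2,
\]
where the inequality follows from \eqref{beta}. With $c=(1-\kappa')/2\pi$, each line thus contributes at least $2\lceil cT\rceil-1\ge\lceil cT\rceil$ to the index.

The bundle $\xi_2\oplus\C^2$ is trivialized over the compact manifold $Y_2$. Extend the linearized flow on $\xi_2$ by the identity on $\C^2$. In this trivialization it is generated by uniformly bounded quadratic Hamiltonians. So $\xi_2$ contributes at least $-C_1\lceil cT\rceil$, for a constant $C_1\ge2$ depending only on $Y_2$ and $c$. Put $c_0=C_1+4$. For $n\ge c_0$ we conclude that
\[
\mu(\gamma)\ge(k-2-C_1)\lceil cT\rceil\ge n-c_0 .
\]

(2) The projection of $Y_k$ to $\widehat U\times\C$ has image $\{\Psi\le H_0\}$, where
\[
\Psi=K+\tfrac14|w|^2+\tfrac12|a-f-g| .
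\]
Along Liouville trajectories, the locally Lipschitz function $\Psi$ has derivative $\ge\Psi-C$. So for large $H_0$, the backward Liouville flow deformation retracts $\widehat U\times\C$ onto $\{\Psi\le H_0\}$.

A fibre of the projection is the set of $z$ with prescribed values of $\sum z_j^2$ and $|z|^2$. It is a Stiefel manifold $V_2(\R^k)$, a sphere $S^{k-1}$ or a point. These are simply connected, since $k\ge4$. Hence $Y_k$ is connected, and $\pi_1(Y_k)\to\pi_1(\widehat U\times\C)$ is an isomorphism by the Vietoris--Smale theorem \cite{Sm}. This map factors through $\pi_1(W_k)$, so $\pi_1(Y_k)\to\pi_1(W_k)$ is injective.
\end{proof}

\subsection{Changing the filling}
Consider
\[
Q=\{G=a\}\cap(\cA\times\R\times\R^k).
\]
On $\cA\times\R\times\R^k$, the three terms of $G$ are real, non-negative, and proper in their respective variables. So $H|_Q$ is bounded independently of $k$. We take $H_0$ larger than this bound, so that $Q\subset\Int W_k$.

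\begin{proposition}\label{lagrangian}
The set $Q$ is an exact Lagrangian submanifold diffeomorphic to $S^1\times S^{n-1}$. There is a closed oriented submanifold $\Gamma\subset\{G=a\}$ of dimension $n+1$, transverse to $Q$, such that $[\Gamma\cap Q]\ne0$ in $H_1(Q;\Q)$. Moreover, $[Q]\ne0$ in $H_n(W_k;\Q)$.
\end{proposition}
\begin{proof}
On $\cA$ we have $Z=2s\partial_s+\nu^{-1}\partial_t$ and $\D f(Z)\ge f\ge0$. Choose a smooth function $l(s)$ which equals $(2\nu)^{-1}\log|s|$ on the support of $f$, and put $t'=t-l(s)$. In the coordinates $(s,t')$ we have $Z=2s\partial_s$ on that support. So for fixed $t'$, the function $G$ has positive radial derivative in $(s,w,z)\in\R^n$ wherever $G>0$. Hence $Q$ is diffeomorphic to $S^1\times S^{n-1}$. The form $\lambda$ vanishes on $Q$.

Over a neighbourhood of $M$ we have $f=0$. There $\{G=a\}$ is the product of this neighbourhood with
\[
F=\Big\{g(w)+\sum z_j^2=a\Big\},
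\]
and $Q$ is the product of $\cA$ with the real locus $F_\R$ of $F$. The equation $g(w)=a$ has four regular solutions $\pm w_0,\pm iw_0$, with $w_0>0$. A segment joining two of them determines a sphere in $F$, consisting of the points $(w,z)$ with $w$ in the segment and $z\in\sqrt{a-g(w)}\,S^{k-1}$. The segment $[-w_0,w_0]$ gives $F_\R$. Let $S$ be the sphere given by $[w_0,iw_0]$. These two spheres meet only at $(w_0,0)$. They are transverse there, because their tangent spaces are $\R^k$ and $e^{i\sigma}\R^k$ with $\sigma\notin\pi\Z$.

Put $\Gamma=M\times S$. It meets $Q$ transversely in the circle $(M\cap\cA)\times\{(w_0,0)\}$, on which $\D t$ has integral $\pm1$. So $[\Gamma\cap Q]\ne0$. It also follows that the product of $[\D t]$ with the Poincar\'e dual of $\Gamma$ evaluates to $\pm1$ on $[Q]$. Hence $[Q]\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
(1) Let $n\ge c_0$, $W=W_k$ and $Y=Y_k$. The function $H$ has no critical points on $\{G=a,\ H\ge H_0\}$, so $\Gamma$ defines a class in $H_{n+1}(W)$.

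Since $Q$ is exact, we can add an exact form to $\lambda$, supported near $Q$, so that $\lambda$ agrees with the canonical form of $T^*Q=T^*S^1\times T^*S^{n-1}$ near $Q$. Let $N\subset W$ be a neighbourhood of $Q$ which is a rescaled copy of $N(D^*S^{n-1})$. Then $W^\circ=W\setminus\Int N$ is a Liouville cobordism. Let $\iota:\partial N\to W^\circ$ be the inclusion and let $L\subset D^*S^{n-1}$ be the zero section. Define a second Liouville filling $W'$ of $Y$ by gluing $N$ to $W^\circ$ along $\iota\circ\phi_L$.

The map $\pi_1(\partial N)\to\pi_1(N)$ is an isomorphism, so $\pi_1(W')\cong\pi_1(W^\circ)\cong\pi_1(W)$. Since $H^2(N,\partial N;\Z)=0$, the restriction $H^2(W';\Z)\to H^2(W^\circ;\Z)$ is injective, so $c_1(W')=0$. Thus $W'$ is topologically simple.

We now use rational coefficients. We have $H_{n+2}(N,\partial N)=0$ and $H_{n+1}(N,\partial N)\cong H_1(Q)\cong\Q$. A generator of the latter has boundary $[S^1]\times\widetilde x$, where $x$ is the class of a fibre of $D^*S^{n-1}$. The pair $(W,W^\circ)$ gives an exact sequence
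\begin{equation}\label{pair}
0\to H_{n+1}(W^\circ)\to H_{n+1}(W)\to H_{n+1}(N,\partial N)\to H_n(W^\circ).
\end{equation}
The middle map is intersection with $Q$, so it is onto by Proposition \ref{lagrangian}. Hence
\[
b_{n+1}(W)=b_{n+1}(W^\circ)+1,\qquad\iota_*([S^1]\times\widetilde x)=0 .
\]
By \eqref{PL}, in the sequence \eqref{pair} for $W'$ the last map sends the generator to
\[
\iota_*(\phi_L)_*([S^1]\times\widetilde x)=\pm\iota_*[S^1\times L_+].
\]
This class is non-zero, since its image in $H_n(W)$ is $\pm[Q]$. Therefore
\[
b_{n+1}(W')=b_{n+1}(W^\circ)=b_{n+1}(W)-1 .
\]
Together with Proposition \ref{suspension}, this proves (1).

(2) By Proposition \ref{criterion}, $Y$ is strongly ADC. It is connected, of odd dimension, and stably framed by the stable trivialization of $TW$. By Kervaire--Milnor \cite[Theorems 5.5 and 6.6]{KM}, framed surgeries on spheres of dimensions $1,\dots,n-1$, performed in increasing order, turn $Y$ into a homotopy sphere $\Sigma$. Their trace $E$ has handles of indices $2,\dots,n$. Its stable framing therefore defines an almost complex structure with stably trivial tangent bundle, extending the one along $Y$.

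By \cite[Theorem 13.1]{CE}, this structure and handle decomposition are realized by a flexible Weinstein cobordism with negative end $Y$. The grading extends over $E$. Apply Proposition \ref{surgery}(2) to the $2$-handles, and then Proposition \ref{surgery}(1) to the remaining handles. It follows that $\Sigma$ is ADC.

The fillings $W\cup E$ and $W'\cup E$ of $\Sigma$ have $c_1=0$, the second by the restriction argument above. So they are topologically simple. Attaching handles of index $\le n$ does not change $H_{n+1}$, so their Betti numbers $b_{n+1}$ differ by one.

The group of homotopy $(2n-1)$-spheres is finite \cite{KM}. Let $d'\ge d$ be a multiple of its order. The contact connected sum of $d'$ copies of $\Sigma$ is ADC and diffeomorphic to $S^{2n-1}$. For $0\le j\le d'$, it is filled by the boundary connected sum of $j$ copies of $W\cup E$ and $d'-j$ copies of $W'\cup E$. These fillings are topologically simple and have pairwise different $b_{n+1}$.
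\end{proof}

\section{Proof of Theorem \ref{cofinal} and Applications}\label{s5}
Reeb orbits at infinity of an affine variety wind around the compactifying divisor \cite{Se1,McL}. We will embed a filling in an affine variety, and remove enough further divisors for this winding to be detected by $H^1$. We write $\D^\C\psi=\D\psi\circ J$.

\begin{proof}[Proof of Theorem \ref{cofinal}]
By \cite[Theorem 13.5]{CE}, $Y$ has a Stein filling $W=\{\varphi\le0\}$. Here $\varphi$ is a strictly plurisubharmonic exhaustion of a Stein manifold, with regular value $0$. By Proposition \ref{top}, $c_1(W)=0$. For small $\epsilon>0$, the set $\Omega=\{\varphi<\epsilon\}$ retracts onto $W$.

\emph{Step 1: an affine variety containing $W$.} Stout's theorem \cite{St}, \cite[Theorem 1.6]{DLS} says that a relatively compact Runge open set in a Stein manifold is biholomorphic to a Runge open set in a smooth affine variety. So we regard $\Omega$ as a Runge open set in a smooth connected affine variety $X_0$. Then $W$ is holomorphically convex in $X_0$, and hence in every affine open subset containing $W$.

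The canonical bundle of $X_0$ is holomorphically trivial on $\Omega$, because $\Omega$ is Stein and $c_1(\Omega)=0$. By Cartan's Theorem B, a trivializing section is a combination of finitely many algebraic sections with holomorphic coefficients. Approximating the coefficients by regular functions gives an algebraic section with no zeros on $W$. The complement $X_1$ of its zero set is an affine variety which contains $W$ and has trivial canonical bundle.

By Hironaka's theorem (see \cite[\S4]{Se1}), there are a smooth projective variety $\overline X$, a very ample line bundle $\mathcal L$, and a section $s_0$ of $\mathcal L$, such that $X_1=\{s_0\ne0\}$. Choose generic sections $s_1,\dots,s_n$ close to $s_0$. Then $s_0,\dots,s_n$ have no common zero, and none of them vanishes on $W$. Choose a positively curved metric on $\mathcal L$, and put
\[
s=s_0s_1\cdots s_n,\qquad X=\{s\ne0\},\qquad\psi=-\log\|s\|,\qquad\lambda=-\D^\C\psi .
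\]
Then $X\supset W$ is affine, $c_1(X)=0$, and $\D\lambda$ extends to a K\"ahler form on $\overline X$. We measure lengths in this K\"ahler metric. The Liouville field of $\lambda$ is $\nabla\psi$.

\emph{Step 2: the boundary at infinity is ADC.} Near a point of $\overline X\setminus X$, the function $\psi$ is the sum of a smooth function and $-\log|\sigma|$, with $\sigma$ holomorphic. The \L ojasiewicz inequality \cite{Loj} gives $|\D\sigma|\ge c|\sigma|^{1-\vartheta}$ near that point, for some $c,\vartheta>0$. By compactness, there are $c,\vartheta>0$ and $R_0$ such that
\begin{equation}\label{loj}
|\nabla\psi|\ge ce^{\vartheta\psi}\qquad\text{on }\{\psi\ge R_0\}.
\end{equation}
For $R\ge R_0$, the level set $Y_R=\{\psi=R\}$ is therefore a contact manifold with $c_1=0$. By \eqref{loj}, the Liouville flow takes $Y_{R_0}$ to $Y_R$ in time at most
\[
T_0=\int_{R_0}^\infty c^{-2}e^{-2\vartheta y}\,\D y<\infty .
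\]
So $\lambda|_{Y_R}$ pulls back to a contact form $\alpha_R$ on $Y_{R_0}$ with $\alpha_{R_0}\le\alpha_R\le e^{T_0}\alpha_{R_0}$.

Cover $\overline X$ by open sets $O_0,\dots,O_n$ with $\overline{O_j}\subset\{s_j\ne0\}$. The holomorphic function $u_j=s/s_j^{\,n+1}$ has no zeros on $X$. Hence $\eta_j=\D^\C\log|u_j|$ is a closed $1$-form on $X$. We have
\[
\lambda=\eta_j+(n+1)\,\D^\C\log\|s_j\|,
\]
and the last term is bounded on $O_j$ by a constant $C$.

The Reeb field of $Y_R$ is $J\nabla\psi/|\nabla\psi|^2$. By \eqref{loj}, its norm is at most $\delta_R=c^{-1}e^{-\vartheta R}$. Fix $D$, and let $\gamma$ be a closed Reeb orbit on $Y_R$ of period $T\le D$. Its length is at most $\delta_RT$. For $R$ large, depending only on $D$, the orbit thus lies in a single $O_j$, and
\[
\int_\gamma\eta_j\ \ge\ T-C\delta_RT\ >\ 0 .
\]
So $\alpha_R$ has no contractible Reeb orbit of period $\le D$. By Proposition \ref{criterion}, $Y_{R_0}$ is ADC.

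\emph{Step 3: the cobordism is Weinstein.} Choose $0<\epsilon'<\epsilon$ such that $\Omega'=\{\varphi<\epsilon'\}$ has compact closure in $X$. Increase $R_0$ so that $\psi<R_0-1$ on this closure. Since $W$ is holomorphically convex, there is a smooth strictly plurisubharmonic function $\varphi_1$ on $X$ which is negative on $W$ and positive outside $\Omega'$ \cite[Theorem 5.1.6]{Hor}.

Choose $A$ so large that $A\varphi_1<\varphi-1$ on $W$ and $A\varphi_1>\varphi+1$ on $\partial\Omega'$. Then choose $A'$ so large that $\varphi_2=A'(\psi-R_0+1)$ satisfies $\varphi_2<\varphi-1$ on $\overline{\Omega'}$ and $\varphi_2>A\varphi_1+1$ on $Y_{R_0}$. On $\{\psi\le R_0\}$, let $\rho$ be a regularized maximum of $\varphi$, $A\varphi_1$ and $\varphi_2$, where $\varphi$ is used only on $\Omega'$.

The function $\rho$ is smooth and strictly plurisubharmonic. It equals $\varphi$ near $W$, is positive outside $W$, and equals $\varphi_2$ near $Y_{R_0}$. After a small perturbation making it Morse, it exhibits $\{\psi\le R_0\}\setminus\Int W$ as a Stein, hence Weinstein, cobordism from $Y$ to $Y_{R_0}$.
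\end{proof}

\begin{proof}[Proof of Corollary \ref{euler}]
Lazarev \cite[\S1.2]{La2} proved that for $n\ge3$ and any $d$, some contact structure on $S^{2n-1}$ has Weinstein fillings $W_1,\dots,W_d$ which are pairwise not homotopy equivalent. A Weinstein filling of a sphere is homotopy equivalent to a wedge of $n$-spheres. So the numbers $\chi(W_i)$ are pairwise different.

Let $E$ be a cobordism from this contact sphere given by Theorem \ref{cofinal}. The domains $W_i\cup E$ are Weinstein fillings of the ADC manifold $\partial_+E$, with Euler characteristics $\chi(W_i)+\chi(E)$. They are topologically simple by Proposition \ref{top}.
\end{proof}

The ADC manifolds in Corollary \ref{euler} have infinite fundamental group, and Luttinger surgery preserves the Euler characteristic. Our constructions therefore leave the following open.

\begin{problem}
Does a simply connected ADC contact manifold determine the Euler characteristic of its topologically simple fillings? In dimension $5$, does it determine their cohomology?
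\end{problem}

\end{document}
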